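\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\def\nBIS{\mathrm{\#BIS}}
\def\NP{\mathrm{NP}}
\def\bfS{\mathbf{S}}
\def\calD{\mathcal{D}}
\def\calE{\mathcal{E}}
\def\Ex{\mathbb{E}}
\def\eps{\varepsilon}
\def\Low{\mathrm{Low}}
\def\High{\mathrm{High}}
\def\Recol{\textsc{\#List-$H$-Recol}}
\def\Growth{\textsc{List-$H$-Growth}}

\begin{document}

\title{Approximately counting list $H$-recolourings in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galanis, Goldberg and Jerrum proved that approximately counting list $H$-colourings is equivalent to $\nBIS$ when $H$ is a non-trivial reflexive proper interval graph or irreflexive bipartite permutation graph. We show that, for the same graphs~$H$, \emph{sequences} of colourings can be counted efficiently. We give an FPRAS for the exponential generating function of the recolouring sequences that lead from the least colouring to the greatest, with no restriction on the input graph or its lists. This yields a dichotomy: the weighted growth rate of recolouring sequences can be approximated in randomised polynomial time for these~$H$, and is $\NP$-hard to approximate for every other connected~$H$. The algorithm applies to the downsets of any partial order, with any supermodular potential. It extends the FPRAS for linear extensions, and it finds the ground energy of the ferromagnetic transverse-field Ising model with longitudinal fields of arbitrary signs. The end points matter: the general problem becomes $\nBIS$-hard if the sequences must return to where they started. We do not settle $\nBIS$ itself.
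\end{abstract}

\maketitle

\section{Overview}\label{sec:intro}

This paper is about counting sequences of list $H$-colourings in which each colouring arises from its predecessor by a small change. Throughout, $H$ is a fixed connected graph with at least one edge, loops being allowed, and its vertices are the colours $Q=\{1,\ldots,q\}$. An instance is a graph $G$ with a family of lists $\bfS=\{S_v\subseteq Q:v\in V(G)\}$. A \emph{list $H$-colouring} is a map $\sigma:V(G)\to Q$ that sends edges to edges and has $\sigma(v)\in S_v$ for all~$v$.

Galanis, Goldberg and Jerrum~\cite{GGJ} classified the problem of approximately counting these colourings. Call $H$ a \emph{staircase graph} if it is a reflexive proper interval graph or an irreflexive bipartite permutation graph. They showed that the problem is $\NP$-hard unless $H$ is a staircase graph. For staircase graphs, apart from the trivial complete and complete bipartite ones, it is equivalent to $\nBIS$, which asks for the approximate number of independent sets in a bipartite graph~\cite{DGGJ}.

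The complexity of this middle class is the question that the trichotomy leaves behind. Liu and Yin~\cite{LY} recently gave an algorithm for $\nBIS$ with running time $\exp(\widetilde O(n^{1/3}))$. The known polynomial-time algorithms all restrict the instance, for example through its degrees or its expansion. The difficulty is that the colourings may fall into several phases, and local Markov chains cannot pass between them~\cite{MWW}. We show that this difficulty can be overcome, on every instance, when the objects counted are sequences running from one extreme colouring to the other.

A \emph{move} changes the colour of one vertex $v$ to the next larger or next smaller member of~$S_v$, in such a way that the result is again a list $H$-colouring. A \emph{recolouring sequence} is a sequence of moves. We also allow integer rewards $c=\{c_v(j)\}$ for giving colour $j$ to vertex~$v$. Let $A=A(G,\bfS,c)$ be the symmetric matrix, indexed by the list $H$-colourings, in which $A_{\sigma,\sigma'}=1$ when $\sigma$ and $\sigma'$ differ by a move, $A_{\sigma,\sigma}=\sum_vc_v(\sigma(v))$, and all other entries are zero. Colourings are compared pointwise.

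\begin{description}
\item[Name] $\Recol$.
\item[Instance] $G$, $\bfS$, rewards $c$ and a rational $t>0$, all numbers being in unary.
\item[Output] The entry $(e^{tA})_{\bot,\top}$, where $\bot$ and $\top$ are the least and the greatest list $H$-colouring. The output is $0$ if either does not exist.
\end{description}

When $c=0$ the output is $\sum_\ell N_\ell t^\ell/\ell!$, where $N_\ell$ is the number of recolouring sequences of length $\ell$ from $\bot$ to~$\top$. The second problem makes no reference to end points.

\begin{description}
\item[Name] $\Growth$.
\item[Instance] $G$, $\bfS$, rewards $c$ and a rational $\eps>0$, all numbers being in unary.
\item[Output] The largest eigenvalue of $A$, to within an additive error~$\eps$, or a report that there is no list $H$-colouring.
\end{description}

When $c=0$ this eigenvalue is the limit of the $\ell$th root of the number of all recolouring sequences of length~$\ell$.

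For an example, let $H$ be the reflexive path $1$--$2$--$3$ and let $G$ be bipartite, with list $\{1,2\}$ on one side $V_1$ and list $\{2,3\}$ on the other side~$V_2$. The vertices not coloured $2$ form an independent set, so counting colourings is $\nBIS$. A recolouring sequence from $\bot$ to $\top$ turns $V_1$ into $V_2$ by adding and removing single vertices, keeping the set independent throughout. Bottlenecks are certainly present. If $G$ is complete bipartite then the graph of moves consists of two hypercubes that share one vertex.

The colours of a staircase graph have a natural \emph{staircase order}, which we recall in Section~\ref{sec:prelim}. Our main result is a fully polynomial randomised approximation scheme (FPRAS).

\begin{theorem}\label{thm:recol}
Let $H$ be a staircase graph whose colours are numbered in staircase order. Then $\Recol$ has an FPRAS.
\end{theorem}

For the growth rate, the trichotomy of \cite{GGJ} turns into a dichotomy, with the $\nBIS$-equivalent graphs on the easy side.

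\begin{theorem}\label{thm:growth}
\leavevmode
\begin{enumerate}[(i)]
\item If $H$ is a staircase graph whose colours are numbered in staircase order, then $\Growth$ can be solved in randomised polynomial time.
\item If $H$ is not a staircase graph then, however its colours are numbered, $\Growth$ is $\NP$-hard, even for $\eps=1$.
\end{enumerate}
\end{theorem}

Both algorithms are cases of a more general one. Let $P$ be a partial order on $[n]=\{1,\ldots,n\}$ and let $\calD$ be the set of its downsets. Let $\Gamma_1,\ldots,\Gamma_n\geq0$ be rational \emph{rates}. Let $B\geq1$, and let $\Phi:\calD\to[0,B]$ be a rational-valued \emph{potential} that can be evaluated in polynomial time and is supermodular, meaning that $\Phi(x\cup y)+\Phi(x\cap y)\geq\Phi(x)+\Phi(y)$. For $x,y\in\calD$ put
\begin{equation}\label{eq:A}
A_{x,y}=\begin{cases}\Phi(x),&\text{if $x=y$,}\\ \Gamma_i,&\text{if $x\triangle y=\{i\}$,}\\0,&\text{otherwise,}\end{cases}
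\qquad\text{and}\qquad R=B+\sum_{i=1}^n\Gamma_i.
\end{equation}

\begin{theorem}\label{thm:general}
For matrices of the form \eqref{eq:A}, the following tasks have randomised algorithms whose running time is polynomial in the input length, $R$ and $1/\eps$.
\begin{enumerate}[(i)]
\item Compute $(e^A)_{\emptyset,[n]}$ to within relative error~$\eps$.
\item Compute the largest eigenvalue of $A$ to within additive error~$\eps$.
\item Suppose that all rates are positive, and let $\psi$ be the positive unit eigenvector of~$A$. Given a lower bound $\Delta>0$ on the gap between the two largest eigenvalues, sample from the distribution $\psi(x)^2$ to within total variation distance~$\eps$. Here the running time is also polynomial in $1/\Delta$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item If $\Phi=0$ and the rates tend to zero, then $(e^A)_{\emptyset,[n]}$ becomes proportional to the number of linear extensions of~$P$. Part~(i) therefore extends the FPRAS of Dyer, Frieze and Kannan~\cite{DFK} to sequences in which elements may leave and re-enter the downset. Linear extensions are the base case of our algorithm.
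\item In part~(iii) a gap is required only for $A$ itself. Nothing is assumed about a path of matrices leading to~$A$, as it would be in an adiabatic algorithm.
\end{enumerate}
\end{remarks}

Theorem~\ref{thm:general} has a direct physical reading. Write $X_i$ and $Z_i$ for the Pauli matrices acting on the $i$th of $n$ qubits.

\begin{corollary}\label{cor:ising}
Consider the Hamiltonian
$$-\sum_{i<j}J_{ij}Z_iZ_j-\sum_ih_iZ_i-\sum_i\Gamma_iX_i,$$
where $J_{ij}\geq0$, and $h_i$ and $\Gamma_i$ have arbitrary signs. Its least eigenvalue can be computed to within additive error $\eps$ by a randomised algorithm, in time polynomial in the input length, the largest absolute value of a coefficient, and $1/\eps$.
\end{corollary}

\begin{proof}[Proof of Theorems~\ref{thm:recol}--\ref{thm:general} and Corollary~\ref{cor:ising}]
Theorem~\ref{thm:general} is established by Lemmas \ref{lem:count}, \ref{lem:eigenvalue} and~\ref{lem:eigenvector}. Theorem~\ref{thm:recol} and Theorem~\ref{thm:growth}(i) are Lemma~\ref{lem:colourings}, and Theorem~\ref{thm:growth}(ii) is Lemma~\ref{lem:hard}. For the corollary, conjugation by $Z_i$ reverses the sign of $\Gamma_i$ and changes nothing else, so assume that $\Gamma_i\geq0$. Up to a multiple of the identity, the negated Hamiltonian then has the form~\eqref{eq:A}, with $P$ an antichain.
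\end{proof}

The closest earlier work concerns Corollary~\ref{cor:ising}. Bravyi~\cite{Bravyi} treated the case $h=0$ by cutting time into slices~\cite{Suzuki} and applying the algorithm of Jerrum and Sinclair~\cite{JS} for the ferromagnetic Ising model. Bravyi and Gosset~\cite{BG} handled a larger family of ferromagnets by a reduction to matchings. Fields of mixed sign block this route, since they make the classical Ising partition function $\nBIS$-equivalent~\cite{GJ}. If the couplings may also have mixed signs, the eigenvalue problem is StoqMA-complete~\cite{BH}. To our knowledge, no polynomial-time algorithm was known for the problems in Theorem~\ref{thm:recol}, Theorem~\ref{thm:growth}(i) or Corollary~\ref{cor:ising}. Theorem~\ref{thm:growth} has a predecessor without moves: Gutin, Hell, Rafiey and Yeo~\cite{GHRY} showed that minimum-cost homomorphisms obey a dichotomy with the same boundary.

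The idea of the algorithm is as follows. We cut time into slices and build a random sequence one slice at a time. A sequence can be lengthened by repeating its first slice or by repeating its last. Because the sequence runs from the bottom of the lattice to the top, the first operation gives a distribution below the one we want, and the second gives a distribution above it. The two are joined by cheap local changes, which carry the repeated slice from one end of the sequence to the other. For a monotone Markov chain, this forces fast convergence from the lower distribution to the correct one. The argument uses no information about the phases of the instance.

Several ingredients are borrowed. The slicing is Suzuki's~\cite{Suzuki}, and the local changes are canonical paths in the sense of~\cite{Sinclair}. That monotone test functions suffice for analysing a monotone chain is a familiar observation; see Nacu~\cite{Nacu}. The intuition that a boundary can seed a travelling front, which then eliminates the wrong phases, comes from spatial coupling in coding theory~\cite{KRU}. Open boundaries in imaginary time were studied, as a way to speed up tunnelling in simulations, by Isakov et al.~\cite{Isakov}.

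We stress what is not proved. We give no FPRAS for $\nBIS$, and Section~\ref{sec:counter} shows that moving one end point in Theorem~\ref{thm:general}(i) would give one. We approximate the generating function of the numbers $N_\ell$, and not each $N_\ell$ separately. Finally, our polynomials are large, and we have not tried to improve them.

\section{Complexity- and lattice-theoretic preliminaries}\label{sec:prelim}

An FPRAS takes an instance and a tolerance $\eps$, runs in time polynomial in the instance size and $1/\eps$, and has relative error at most $\eps$ with probability at least $3/4$. The same success probability is intended for the additive approximations. For approximation-preserving reductions and $\nBIS$-hardness, see~\cite{DGGJ}. We take $0<\eps\leq1$. Our algorithms are described with real-valued probabilities; computing these to polynomially many bits alters the output distribution negligibly.

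The following description of staircase graphs is from \cite[Section~2]{GGJ}. A reflexive staircase graph can be numbered so that the neighbours of each colour $j$ form an interval $[\alpha_j,\beta_j]$, where $\alpha_j$ and $\beta_j$ are non-decreasing in~$j$. An irreflexive staircase graph can be numbered so that its sides are $\{1,\ldots,q_1\}$ and $\{q_1+1,\ldots,q\}$, and the same condition holds for the colours $j\leq q_1$. Such a numbering is a \emph{staircase order}.

A non-negative function $\omega$ on a lattice is \emph{log-supermodular} if $\omega(x\vee y)\omega(x\wedge y)\geq\omega(x)\omega(y)$ for all $x,y$. Write $e(P)$ for the number of linear extensions of~$P$. The algorithm relies on two known results.

\begin{lemma}\label{lem:known}
\leavevmode
\begin{enumerate}[(i)]
\item \textup{\cite{FKG}} Let $\mu$ be a log-supermodular probability distribution on a finite distributive lattice. If $g$ is a decreasing function and $U$ is an increasing event with $\mu(U)>0$, then $\Ex_\mu[g\mid U]\leq\Ex_\mu[g]$.
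\item \textup{\cite{DFK,BD}} There is an FPRAS for $e(P)$. A uniformly random linear extension can be sampled to within total variation distance $\delta$ in time polynomial in $n$ and $\log(1/\delta)$.
\end{enumerate}
\end{lemma}

We number the elements of $P$ so that $i<_Pj$ implies $i<j$. To \emph{flip} an element is to add it to a set or remove it from the set.

\begin{lemma}\label{lem:walk}
Any downset $x$ can be turned into any downset $y$ by flipping each element of $x\triangle y$ once, in such a way that all intermediate sets are downsets.
\end{lemma}

\begin{proof}
Remove the elements of $x\setminus y$ in decreasing order, and then add those of $y\setminus x$ in increasing order. An element of $x\setminus y$ lies below no element of~$y$, so it is maximal in the current set when it is removed. When an element of $y\setminus x$ is added, everything below it is already present.
\end{proof}

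\section{Discretising time}\label{sec:slices}

In this section and the next, $A$ is given by \eqref{eq:A}, $n\geq1$, and all rates are positive. Let $F=(e^A)_{\emptyset,[n]}$. Set
$$r_0=\lceil12R+\log_2(8/\eps)\rceil,\qquad\Lambda=n+r_0,\qquad m_0=8n^2.$$
Let $M$ be the least even integer that is at least $\max\{16n^2R,\,2\Lambda^2/\eps\}$, and let $\tau=1/M$. Define
$$\gamma_i=\tau\Gamma_i,\qquad K_{x,y}=\prod_{i\in x\triangle y}\gamma_i,\qquad w(x)=e^{\tau\Phi(x)}.$$
Note that $\tau R\leq1/(16n^2)$, so $\gamma_i\leq1$ and $1\leq w\leq2$.

For $m\geq1$, let $\Omega_m$ be the set of sequences $x=(x_0,\ldots,x_m)$ of downsets with $x_0=\emptyset$ and $x_m=[n]$. We call the $x_k$ \emph{slices}. Put
$$\omega(x)=\prod_{k=1}^mK_{x_{k-1},x_k}\,w(x_k),\qquad Z_m=\sum_{x\in\Omega_m}\omega(x),\qquad\mu_m(x)=\frac{\omega(x)}{Z_m}.$$
The value of $\tau$ stays fixed while $m$ varies from $m_0$ to~$M$. If $W$ is the diagonal matrix with entries $w(x)$, then $Z_m=((KW)^m)_{\emptyset,[n]}$.

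\begin{lemma}\label{lem:trotter}
We have $KW\geq I+\tau A$ entrywise, and
$$(1-\eps)F\leq\big((I+\tau A)^M\big)_{\emptyset,[n]}\leq Z_M\leq(1+\eps)F.$$
\end{lemma}

\begin{proof}
Matrix inequalities are entrywise. Write $A=A'+D$, where $D$ is the diagonal part. By Lemma~\ref{lem:walk}, $I+\tau A'\leq K\leq\sum_{d\geq0}(\tau A')^d$. Also $I+\tau D\leq W\leq\sum_{d\geq0}(\tau D)^d$. Multiplying these gives
$$I+\tau A\leq KW\leq\sum_{d\geq0}(\tau A)^d=(I-\tau A)^{-1},$$
where the series converges because the row sums of $A$ are at most~$R$.

Let $a_\ell=(A^\ell)_{\emptyset,[n]}$ and $p_\ell=a_\ell/(\ell!\,F)$, so that $\sum_\ell p_\ell=1$. By the binomial series,
\begin{equation}\label{eq:binomial}
\frac{((I+\tau A)^M)_{\emptyset,[n]}}F=\sum_{\ell\leq M}p_\ell\prod_{j<\ell}\Big(1-\frac jM\Big),
\qquad
\frac{Z_M}F\leq\sum_\ell p_\ell\prod_{j<\ell}\Big(1+\frac jM\Big).
\end{equation}

We need a tail bound for $p_\ell$. Clearly $a_\ell=0$ for $\ell<n$, and $a_n=e(P)\prod_i\Gamma_i$. In any walk from $\emptyset$ to $[n]$ of length $n+r$, the order in which the elements are first added is a linear extension. The first additions can be placed in at most $\binom{n+r}n$ ways. Each of the other $r$ steps is a loop or a flip, and these options have total weight at most~$R$. Hence $a_{n+r}\leq\binom{n+r}nR^ra_n$. Since $F\geq a_n/n!$, we get $p_{n+r}\leq R^r/r!$. Therefore
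\begin{align*}
\sum_{\ell>\Lambda}p_\ell\prod_{j<\ell}\Big(1+\frac jM\Big)
&\leq2^{-r_0}\sum_{r\geq0}\frac{(2R)^r}{r!}\prod_{j<n+r}\Big(1+\frac jM\Big)\\
&=2^{-r_0}\Big(1-\frac{2R}M\Big)^{-M-n}\prod_{j<n}\Big(1+\frac jM\Big)
\leq2^{1-r_0}e^{8R}\leq\frac\eps4.
\end{align*}
For $\ell\leq\Lambda$ we have $\sum_{j<\ell}j/M\leq\eps/4$. So the first sum in \eqref{eq:binomial} is at least $(1-\eps/4)^2$, and the second is at most $e^{\eps/4}+\eps/4$.
\end{proof}

Short sequences are close to linear extensions, which lets us get started.

\begin{lemma}\label{lem:start}
For $m\geq m_0$ put
$$C_m=e(P)\binom{m+n-1}n\,e^{\tau Bm}\prod_{i=1}^n\gamma_i(1+\gamma_i)^m.$$
There is a procedure which, given a uniformly random linear extension, runs in time polynomial in the input length and~$m$, outputs each $x\in\Omega_m$ with probability $\omega(x)/C_m$, and otherwise rejects. Its acceptance probability satisfies
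$$Z_m/C_m\geq\exp(-2n^2/m-\tau Rm).$$
In particular, $Z_{m_0}/C_{m_0}\geq1/3$.
\end{lemma}

\begin{proof}
The \emph{flips} of $x\in\Omega_m$ are the pairs $(k,i)$ with $i\in x_{k-1}\triangle x_k$. Every element has a first flip. List the first flips in lexicographic order as $(k_1,\pi_1),\ldots,(k_n,\pi_n)$, and let $E$ be the set of remaining flips. Then $\pi$ is a linear extension and $k_1\leq\cdots\leq k_n$. Call $(\pi,(k_j),E)$ the \emph{code} of~$x$. The code determines~$x$, and it is easy to check whether a given triple is a code.

The procedure takes the random linear extension~$\pi$ and chooses $1\leq k_1\leq\cdots\leq k_n\leq m$ uniformly among the $\binom{m+n-1}n$ possibilities. It puts each $(k,i)\in[m]\times[n]$ into $E$ independently with probability $\gamma_i/(1+\gamma_i)$. If the triple is the code of some~$x$, the procedure outputs $x$ with probability $e^{-\tau Bm}\prod_{k=1}^mw(x_k)$. In all other cases it rejects. Multiplying these probabilities gives $\omega(x)/C_m$.

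The triple is a code whenever the $k_j$ are distinct and $E$ is empty. The first event has probability $\prod_{j<n}(m-j)/(m+j)\geq\exp(-2n^2/m)$, and the second has probability at least $\exp(-\tau m\sum_i\Gamma_i)$. The last test is passed with probability at least $e^{-\tau Bm}$.
\end{proof}

For $0\leq k\leq m$, let $d_k:\Omega_m\to\Omega_{m+1}$ be the map that repeats the slice~$x_k$. Then
\begin{equation}\label{eq:repeat}
\omega(d_kx)=\omega(x)\,w(x_k).
\end{equation}

\begin{lemma}\label{lem:ratio}
If $m\geq m_0$ then $Z_m/Z_{m+1}\geq1/4$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the number of flips of a sample from~$\mu_m$. Let $Z_m'$ and $C_m'$ be the values of $Z_m$ and $C_m$ when every $\gamma_i$ is multiplied by~$e$. The procedure of Lemma~\ref{lem:start} makes sense for any positive $\gamma_i$, so $Z_m'\leq C_m'\leq C_m\exp(n+e\tau Rm)$. By Jensen's inequality and Lemma~\ref{lem:start},
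$$\Ex\kappa\leq\ln\Ex e^\kappa=\ln(Z_m'/Z_m)\leq n+2n^2/m+4\tau Rm\leq m/2.$$
Apply this with $m+1$ in place of~$m$. For $y$ drawn from $\mu_{m+1}$, on average at least half of the $m+1$ indices $k\in\{0,\ldots,m\}$ have $y_k=y_{k+1}$. By~\eqref{eq:repeat}, each of these events has probability at most $2Z_m/Z_{m+1}$.
\end{proof}

\section{Adding a slice}\label{sec:core}

This section contains the main step, which turns a sample from $\mu_m$ into a sample from~$\mu_{m+1}$. Fix $m$ with $m_0\leq m<M$, and write $\Omega=\Omega_{m+1}$ and $\mu=\mu_{m+1}$. A sequence $y\in\Omega$ is specified by the $N=nm$ bits which record whether $i\in y_k$, for $1\leq k\leq m$ and $i\in[n]$. In this way $\Omega$ is a sublattice of $\{0,1\}^N$. The distribution $\mu$ is log-supermodular, because $\Phi$ is supermodular and $\gamma_i\leq1$.

Define the events
$$\Low=\{y:y_1=\emptyset\}\qquad\text{and}\qquad\High=\{y:y_m=[n]\}.$$
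The first is decreasing and the second is increasing. (This is where the choice of end points is used.) They are the images of $d_0$ and~$d_m$. The slices $x_0$ and $x_m$ are constant, so \eqref{eq:repeat} shows that, for $x$ drawn from $\mu_m$,
\begin{equation}\label{eq:two}
d_0x\ \text{has distribution}\ \mu(\cdot\mid\Low),\qquad d_mx\ \text{has distribution}\ \mu(\cdot\mid\High).
\end{equation}
By Lemma~\ref{lem:ratio},
\begin{equation}\label{eq:low}
\mu(\Low)=w(\emptyset)Z_m/Z_{m+1}\geq1/4.
\end{equation}

Let $T$ be the transition matrix of the heat-bath chain, which picks one of the $N$ bits uniformly at random and resamples it from~$\mu$, conditional on the others. A step takes polynomial time. Being an average of orthogonal projections, $T$ is self-adjoint on $L^2(\mu)$, with spectrum in $[0,1]$. Its Dirichlet form is
$$\calE(g)=\langle g,(I-T)g\rangle_\mu=\frac1N\sum_{\{y,y'\}}\frac{\mu(y)\mu(y')}{\mu(y)+\mu(y')}\,\big(g(y)-g(y')\big)^2.$$
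The sum is over \emph{edges}, that is, over unordered pairs of elements of $\Omega$ that differ in one bit.

\begin{lemma}\label{lem:monotone}
If $g$ is a decreasing function on $\Omega$, then so is $Tg$.
\end{lemma}

\begin{proof}
Extend $\mu$ by zero to $\{0,1\}^N$; it remains log-supermodular. Take $y\leq z$ in $\Omega$, fix a bit, and use superscripts to indicate the value given to that bit. Then $\mu(y^1)\mu(z^0)\leq\mu(y^0)\mu(z^1)$, so the update sets the bit to $1$ at least as often from $z$ as from~$y$. The two updates can therefore be coupled so as to preserve the order.
\end{proof}

\begin{lemma}\label{lem:flow}
Every function $g$ on $\Omega$ satisfies
$$\big(\Ex_\mu[g\mid\Low]-\Ex_\mu[g\mid\High]\big)^2\leq8N^2\calE(g).$$
\end{lemma}

\begin{proof}
For each $x\in\Omega_m$ we construct a path of edges from $d_0x$ to~$d_mx$. The sequences $d_{k-1}x$ and $d_kx$ agree except in position~$k$, where they contain $x_{k-1}$ and $x_k$ respectively. For $k=1,\ldots,m$ in turn, change this position from $x_{k-1}$ to $x_k$ as in Lemma~\ref{lem:walk}. No bit is flipped twice, so the path has at most $N$ edges.

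During the $k$th stage, the current sequence has the form
$$y=(x_0,\ldots,x_{k-1},z,x_k,\ldots,x_m),\qquad x_{k-1}\cap x_k\subseteq z\subseteq x_{k-1}\cup x_k.$$
For such $z$ we have $K_{x_{k-1},z}K_{z,x_k}=K_{x_{k-1},x_k}$. Thus $\omega(y)=\omega(x)w(z)$, and Lemma~\ref{lem:ratio} gives $\mu(y)\geq\mu_m(x)/4$. So every edge $\{y,y'\}$ of the path satisfies
$$\frac{\mu(y)\mu(y')}{\mu(y)+\mu(y')}\geq\frac{\mu_m(x)}8.$$
An edge of the path determines the stage~$k$, and deleting position $k$ from either end of the edge recovers~$x$. Hence the paths for different $x$ are edge-disjoint. By \eqref{eq:two} and the Cauchy--Schwarz inequality, the square in the statement is at most
$$\sum_{x\in\Omega_m}\mu_m(x)\,N\sum_{\{y,y'\}\text{ on the path of }x}\big(g(y)-g(y')\big)^2\leq8N^2\calE(g).\qedhere$$
\end{proof}

Lemma~\ref{lem:flow} controls only one linear functional of~$g$, so it does not amount to a bound on the spectral gap. Monotonicity makes this one functional sufficient.

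\begin{lemma}\label{lem:relax}
Start the heat-bath chain from the distribution $\mu(\cdot\mid\Low)$. After $s\geq1$ steps, its distribution is within total variation distance $N/\sqrt s$ of~$\mu$.
\end{lemma}

\begin{proof}
Let $f=\mathbf{1}_{\Low}/\mu(\Low)$. By reversibility, the density with respect to $\mu$ after $s$ steps is $T^sf$. Put $\chi=\|T^sf-1\|_\mu^2$ and $g=T^{2s}f$. Then $\Ex_\mu[g]=1$ and
$$\chi=\langle f,T^{2s}f\rangle_\mu-1=\Ex_\mu[g\mid\Low]-1.$$
The function $f$ is decreasing, so $g$ is decreasing by Lemma~\ref{lem:monotone}. Lemma~\ref{lem:known}(i) then gives $\Ex_\mu[g\mid\High]\leq1$. Consequently, by Lemma~\ref{lem:flow},
$$0\leq\chi\leq\Ex_\mu[g\mid\Low]-\Ex_\mu[g\mid\High]\leq N\sqrt{8\calE(g)}.$$
On the other hand, $g-1=T^s(T^sf-1)$, and $\theta^{2s}(1-\theta)\leq1/(2s)$ for all $\theta\in[0,1]$. The spectral theorem gives $\calE(g)\leq\chi/(2s)$. Combining the two bounds, $\chi\leq4N^2/s$. The total variation distance is at most $\frac12\sqrt\chi$.
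\end{proof}

\begin{lemma}\label{lem:sample}
For $m_0\leq m\leq M$ and $0<\delta<1$, we can sample from $\mu_m$ to within total variation distance $\delta$ in time polynomial in the input length, $M$ and $1/\delta$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:known}(ii) and~\ref{lem:start}, repeating the rejection procedure $O(\log(2/\delta))$ times gives a sample within distance $\delta/2$ of $\mu_{m_0}$. Now add slices one at a time. To add a slice, apply $d_0$ and run the heat-bath chain for $\lceil(2nM^2/\delta)^2\rceil$ steps. If the input has exactly the right distribution then, by \eqref{eq:two} and Lemma~\ref{lem:relax}, the output has error at most $\delta/(2M)$. A Markov kernel does not increase total variation distance, so the errors of the fewer than $M$ rounds add.
\end{proof}

\section{The algorithms}\label{sec:algorithms}

\begin{lemma}\label{lem:count}
Part~(i) of Theorem~\ref{thm:general} holds.
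\end{lemma}

\begin{proof}
If some rate is zero then so is the answer. Otherwise, by Lemma~\ref{lem:trotter}, it is enough to approximate~$Z_M$. We use the standard product of ratios~\cite{JVV}. By~\eqref{eq:low},
$$Z_M=C_{m_0}\cdot\frac{Z_{m_0}}{C_{m_0}}\cdot\prod_{m=m_0}^{M-1}\frac{w(\emptyset)}{\mu_{m+1}(\Low)}.$$
The factor $C_{m_0}$ is explicit apart from $e(P)$, which has an FPRAS. The ratio $Z_{m_0}/C_{m_0}$ and the numbers $\mu_{m+1}(\Low)$ are probabilities, each at least $1/4$, of events that we can simulate with error $\eps/(100M)$ by Lemmas~\ref{lem:start} and~\ref{lem:sample}. Polynomially many independent trials estimate each of them to within relative error $\eps/(10M)$, with failure probability at most $1/(10M)$. The resulting relative error is $O(\eps)$, and we rescale~$\eps$.
\end{proof}

\begin{lemma}\label{lem:eigenvalue}
Part~(ii) of Theorem~\ref{thm:general} holds.
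\end{lemma}

\begin{proof}
Raise any rate smaller than $\eps/(4n)$ to that value. This changes the largest eigenvalue by at most $\eps/4$. Let $\lambda\in[0,R]$ be the largest eigenvalue of the new matrix, and set
$$\rho=\min\{1,\Gamma_1,\ldots,\Gamma_n\}^n/n!.$$
By Lemma~\ref{lem:walk}, every entry of $e^A$ is at least~$\rho$. For $t\geq2$, the trace of $e^{(t-2)A}$ is at least $e^{(t-2)\lambda}$, so some diagonal entry is at least $2^{-n}e^{(t-2)\lambda}$. Writing $e^{tA}=e^Ae^{(t-2)A}e^A$, we obtain
$$\rho^2\,2^{-n}e^{(t-2)\lambda}\leq(e^{tA})_{\emptyset,[n]}\leq e^{t\lambda}.$$
So $t^{-1}\ln(e^{tA})_{\emptyset,[n]}$ is within $(2R+n+2\ln(1/\rho))/t$ of~$\lambda$. A polynomially large $t\geq4/\eps$ makes this at most $\eps/4$. The matrix $tA$ has the form~\eqref{eq:A}, and Lemma~\ref{lem:count} approximates the required entry to within a factor~$2$.
\end{proof}

\begin{lemma}\label{lem:eigenvector}
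Part~(iii) of Theorem~\ref{thm:general} holds.
\end{lemma}

\begin{proof}
Define $\lambda$ and $\rho$ as above, without altering the rates. Since $\psi=e^{-\lambda}e^A\psi$ and $\sum_x\psi(x)\geq1$, every entry of $\psi$ is at least $\rho e^{-R}$. Let $u$ and $v$ be the columns of $e^{t(A-\lambda I)/2}$ indexed by $\emptyset$ and $[n]$, divided by $\psi(\emptyset)$ and $\psi([n])$ respectively. Both are within Euclidean distance $e^{R-t\Delta/2}/\rho$ of~$\psi$. Choose a polynomially large $t$ for which this is at most $\eps/10$. Then $\sum_x|u(x)v(x)-\psi(x)^2|\leq3\eps/10$, so the distribution $\nu$ proportional to $uv$ is within distance $3\eps/10$ of~$\psi^2$.

Now rename $tA$ as $A$ and apply Section~\ref{sec:slices} with tolerance $\eps/10$. The distribution $\nu$, and the distribution of the middle slice under~$\mu_M$, are obtained by normalising
$$(e^{A/2})_{\emptyset,x}(e^{A/2})_{x,[n]}\qquad\text{and}\qquad((KW)^{M/2})_{\emptyset,x}((KW)^{M/2})_{x,[n]}.$$
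By Lemma~\ref{lem:trotter}, both functions have sum at most $(1+\eps/10)F$. Both dominate the function $((I+\tau A)^{M/2})_{\emptyset,x}((I+\tau A)^{M/2})_{x,[n]}$, whose sum is at least $(1-\eps/10)F$. The two distributions are therefore within distance $\eps/5$. Output the middle slice of a sample from Lemma~\ref{lem:sample}, with $\delta=\eps/10$.
\end{proof}

We return to colourings. The encoding by implications in the next proof is essentially that of \cite[Section~5]{GGJ}. The additional point is that it takes moves to flips.

\begin{lemma}\label{lem:colourings}
Let $H$ be a staircase graph whose colours are numbered in staircase order. Then $\Recol$ has an FPRAS, and $\Growth$ can be solved in randomised polynomial time.
\end{lemma}

\begin{proof}
Over the connected components of~$G$, the entry $(e^{tA})_{\bot,\top}$ is multiplicative and the largest eigenvalue is additive. So assume that $G$ is connected.

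If $H$ is irreflexive and $G$ has an edge, then either $G$ is not bipartite and has no colourings, or the colourings fall into two classes, according to which side of $G$ is mapped to which side of~$H$. No move joins the classes. Each class is obtained by intersecting the lists with the appropriate sides, and this preserves the moves within the class, since the sides are intervals. We treat the classes separately and take the larger eigenvalue. If both classes are non-empty then $\bot$ does not exist, since it would give both ends of an edge colours that are at most~$q_1$.

Assume that no list is empty. Introduce a Boolean variable for the statement ``$\sigma(v)\geq j$'', for each vertex $v$ and each $j\in S_v$ other than the least. For an arbitrary integer~$j$, this statement is then equivalent to a variable or to a constant. The assignments of list colours correspond to the truth assignments that respect the obvious implications among the variables of each vertex. Consider an edge $\{u,v\}$, where in the irreflexive case $u$ is the end with colours at most~$q_1$. The edge requires $\alpha_{\sigma(u)}\leq\sigma(v)\leq\beta_{\sigma(u)}$. As $\alpha$ and $\beta$ are non-decreasing, this is equivalent to the implications
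$$\sigma(u)\geq j\ \Rightarrow\ \sigma(v)\geq\alpha_j,\qquad\sigma(v)\geq\beta_j+1\ \Rightarrow\ \sigma(u)\geq j+1\qquad(j\in S_u).$$

Propagate the constants, which also detects the case in which there is no colouring. Delete the variables whose values are forced, and contract the strongly connected components of the implication digraph on the rest. The result is a partial order $P$ whose downsets correspond to the colourings, with $\emptyset$ and the full set corresponding to the least and the greatest. (If $P$ is empty then there is one colouring and the problems are trivial.)

Two colourings differ by a move exactly when they differ in one variable. So give an element of $P$ rate $1$ if it consists of a single variable, and rate $0$ otherwise. The total reward is an affine function of the variables, and hence supermodular. After a multiple of the identity is added, $A$ and $tA$ have the form \eqref{eq:A} with $R$ polynomially bounded. Now apply Lemmas~\ref{lem:count} and~\ref{lem:eigenvalue}.
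\end{proof}

\section{$\NP$-hardness}\label{sec:hard}

We use the path gadgets of \cite[Section~3]{GGJ}. Suppose that $H$ is reflexive or irreflexive, and is not a staircase graph. It is shown there that $H$ contains two walks $i_1,\ldots,i_L$ and $j_1,\ldots,j_L$, with $L\geq3$ and $i_k\neq j_k$ for all~$k$, which have the following properties.
\begin{enumerate}[(a)]
\item For each $k<L$, at most one of $\{i_k,j_{k+1}\}$ and $\{j_k,i_{k+1}\}$ is an edge of~$H$.
\item $i_1=j_L$ and $j_1=i_L$.
\item Give the $k$th vertex of an $L$-vertex path the list $\{i_k,j_k\}$. Then all four colourings of its two ends extend to list $H$-colourings of the path.
\end{enumerate}
Property~(c) says that the interaction matrices computed in~\cite{GGJ} have positive entries.

\begin{lemma}\label{lem:hard}
If $H$ is not a staircase graph then $\Growth$ is $\NP$-hard, even for $\eps=1$.
\end{lemma}

\begin{proof}
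We first show that it is $\NP$-hard to find the maximum total reward of a list $H$-colouring, when the rewards are polynomially bounded integers. (Compare~\cite{GHRY}.)

If $H$ is neither reflexive nor irreflexive, then some edge joins a looped colour $a$ to an unlooped colour~$b$. Give every vertex the list $\{a,b\}$, with reward $0$ for $a$ and $1$ for~$b$. The maximum is the size of a largest independent set.

Otherwise, take an instance of \textsc{Max-Cut} and replace each edge by the path in~(c). For a colouring of one such path, let $\xi_k$ be $0$ or $1$ according to whether the $k$th vertex has colour $i_k$ or~$j_k$. By~(a), the difference $\xi_{k+1}-\xi_k$ can take at most one of the values $\pm1$. So, on the set of colourings, $-\sum_k|\xi_{k+1}-\xi_k|$ agrees with a linear function of $\xi$, which we use as the reward. By~(b), the ends have different colours exactly when $\xi_1=\xi_L$, and then the best reward is~$0$. If the ends have the same colour then, by~(c), some step allows the required change of $\xi$, and the best reward is~$-1$. The maximum total reward is therefore minus the least number of uncut edges.

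In either case, let $G$ be the graph constructed, and multiply all rewards by $10|V(G)|$. A colouring admits at most $2|V(G)|$ moves, so the largest eigenvalue of $A$ is within $2|V(G)|$ of the largest diagonal entry. Knowing the eigenvalue to within $1$ thus determines the maximum.
\end{proof}

\section{A counterexample}\label{sec:counter}

One might hope to replace the entry in Theorem~\ref{thm:general}(i) by a different entry of~$e^A$. The final lemma shows that this cannot be done without finding an FPRAS for $\nBIS$.

\begin{lemma}\label{lem:diagonal}
Approximating $(e^A)_{\emptyset,\emptyset}$ is $\nBIS$-hard, for matrices of the form \eqref{eq:A} in which $R$ is polynomially bounded and $P$ is an antichain.
\end{lemma}

\begin{proof}
Let $G$ be a bipartite graph with sides $V_1$ and $V_2$, vertex set $[n]$, and edge set $E\neq\emptyset$. For $x\subseteq[n]$, let $\mathrm{bad}(x)$ count the edges from $V_1\cap x$ to $V_2\setminus x$. This function is submodular, and its zeros correspond to the independent sets. Put $b=\lceil n+\ln(4/\eps)\rceil$, $J=b|E|$ and $U(x)=J-b\cdot\mathrm{bad}(x)$. Then $U$ is supermodular, $0\leq U\leq J$, and $e^{-J}\sum_xe^{U(x)}$ is the number of independent sets to within relative error $\eps/4$.

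Take $h=\lceil CnJ/\eps\rceil$ for a large constant~$C$. Let $\Phi(x)=U(x)+h|x|$, and give every element the rate $\Gamma=he^{-h/2}$. By the Dyson series, $(e^A)_{\emptyset,\emptyset}$ is an integral over piecewise constant trajectories $x(s)$, for $0\leq s\leq1$, that start and end at~$\emptyset$. A trajectory has weight $\exp\int_0^1\Phi(x(s))\,ds$, multiplied by $\Gamma$ for each flip.

Consider first the trajectories in which the elements of a set $y$ flip twice and the other elements never flip. Suppose that $i\in y$ enters at time $s_i$ and leaves at time $1-s_i'$. The weight is
$$\prod_{i\in y}h^2e^{-h(s_i+s_i')}\cdot\exp\int_0^1U(x(s))\,ds,$$
and the integral differs from $U(y)$ by at most $J\sum_{i\in y}(s_i+s_i')$. For an upper bound, integrate over all $s_i,s_i'\geq0$, and for a lower bound integrate over $s_i,s_i'\leq1/2$. The contribution of $y$ is then seen to lie between
$$e^{U(y)}\Big(\frac{h(1-e^{-h/2})}{h+J}\Big)^{2n}\qquad\text{and}\qquad e^{U(y)}\Big(\frac h{h-J}\Big)^{2n}.$$

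It remains to bound the other trajectories. If $U$ is omitted then the elements are independent. For one element, the trajectories with four or more flips have total weight at most $e^h\Gamma^4=h^4e^{-h}$, and all trajectories together have weight at most~$3$. So the trajectories not yet considered contribute at most $n3^nh^4e^{-h}e^J$, while $\sum_ye^{U(y)}\geq e^J$. For large~$C$, it follows that $(e^A)_{\emptyset,\emptyset}$ equals $\sum_ye^{U(y)}$ to within relative error $\eps/8$. Rounding $\Gamma$ to a rational, with relative error $\eps/(100n)$, increases this error to at most $\eps/4$.
\end{proof}

In this construction each element is, in effect, a single classical spin, which is either absent throughout or present for almost the whole time. When the sequence has to travel from $\emptyset$ to $[n]$, the path of Lemma~\ref{lem:flow} lets the change from one phase to another slide along the time axis. When both ends are $\emptyset$, repeating the last slice no longer gives a distribution above~$\mu$, and the proof of Lemma~\ref{lem:relax} breaks down.

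\end{document}
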